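\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
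\title[Regularity on rational homogeneous varieties]
{Schubert varieties and Castelnuovo-Mumford regularity on rational homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define regularity for coherent sheaves on an arbitrary rational homogeneous variety $X=G/P$ by finitely many vanishing conditions on intersections of opposite Schubert varieties. The notion depends neither on a polarization nor on an exceptional collection, and on $\PP^n$ it is that of Castelnuovo and Mumford. Our main theorem says that regularity is preserved by tensor products. We prove that nef line bundles are regular, and that a regular sheaf is globally generated, has no higher cohomology, and has a syzygy sheaf which becomes regular after any ample twist. For every projective embedding of $X$ we compare our regularity with the classical one by two sharp inequalities. Finally, we show that all higher direct images of relative canonical bundles are regular, and we apply the theory to ideal sheaves, to syzygies and to positivity in $K$-theory.
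\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to construct a theory of Castelnuovo-Mumford regularity on all rational homogeneous varieties which has both of the features that make the classical theory useful. The first is Mumford's theorem \cite{Mu}: finitely many vanishing conditions control the cohomology, the generators and the syzygies of a sheaf. The second is that regularity is subadditive under tensor products \cite[Proposition 1.8.9]{La}.

In \cite{CM1}, Costa and Mir\'o-Roig defined regularity on an $n$-dimensional variety with a geometric collection, that is, a full exceptional collection of $n+1$ sheaves. They proved that regular sheaves are generated by a member of the associated helix and stay regular along it, and on odd-dimensional quadrics they compared their notion with the classical one. Geometric collections are very rare (see \cite{GKMS}), and they asked for a theory which does not need one \cite[Problem 5.2]{CM1}. Theories of this kind exist for Grassmannians (Chipalkatti \cite{Ch}, Arrondo and Malaspina \cite{AM}), for quadrics (Ballico and Malaspina \cite{BM}), and for varieties with an $n$-block collection \cite{CM2}. They rest on explicit resolutions by vector bundles. For a general $G/P$, full exceptional collections were constructed by Samokhin and van der Kallen \cite{SK}, but their construction produces complexes, and it does not supply the block structure required in \cite{CM2}.

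Two further notions are available once an ample line bundle $L$ is fixed, because the homogeneous coordinate ring of $G/P$ is Koszul \cite{Be,IM}. One can use the classical regularity of the extension by zero. It is subadditive for bundles (see \cite{To}), but $\cO_X$ is $0$-regular only for $(\PP^n,\cO(1))$. Or one can ask for a linear resolution over the coordinate ring \cite{AE}. Then $\cO_X$ is regular, but so is every curve cut out by general hyperplanes, and regularity no longer implies the vanishing of higher cohomology.

\vskip 2mm
We replace exceptional collections by Schubert varieties. A sheaf $\cF$ on $X=G/P$ will be called \emph{regular} if its restriction to each Richardson variety $X_w\cap X^v$, twisted by the ideal of $X_w\cap\partial X^v$, has no higher cohomology (Definition \ref{def}). We prove the following, uniformly for all Dynkin types and all parabolic subgroups.

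\begin{itemize}
\item Regularity does not depend on the flags chosen, and derived tensor products of regular objects are regular (Theorem \ref{tensor}).
\item Nef line bundles are regular, and Mumford's theorem holds, together with its consequence for syzygies, for all polarizations at once (Theorem \ref{mumford}).
\item For every embedding $i:X\hookrightarrow\PP^N$, with $L=i^*\cO(1)$, we have
\[
\Reg_L(\cF)\le \Reg^{CM}(i_*\cF)\le \Reg_L(\cF)+\Reg^{CM}(i_*\cO_X),
\]
and both bounds are attained (Theorem \ref{compare}). On $\PP^n$ we recover the classical notion. On quadrics the two invariants differ by at most one, in analogy with \cite[Theorem 4.3]{CM1}.
\item For every morphism $f:Y\to X$ from a smooth projective variety, the sheaves $R^jf_*\omega_{Y/X}$ are regular (Theorem \ref{kollar}).
\end{itemize}

The main tool is a vanishing theorem for the tensor product of two arbitrary complexes (Theorem \ref{key}). It takes over the role of the Eilenberg-Moore type spectral sequence of \cite{CM1}. For homogeneous bundles on $G/B$ it is closely related to van der Kallen's orthogonality between $B$-modules with excellent filtration and with relative Schubert filtration \cite{vdK}. We start from the degeneration of the diagonal used by Brion and Lakshmibai \cite{BL}. Semicontinuity along it gives the vanishing only after one of the two complexes has been moved to general position. The point of our proof is to remove this restriction.

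We do not settle the problem of classifying the varieties with a geometric collection \cite[Problem 5.1]{CM1}, and our extension of regularity covers the homogeneous varieties only.

\vskip 2mm
The paper is organized as follows. In section 2 we recall what we need about Schubert varieties and prove the vanishing theorem. In section 3 we define regularity, establish its formal properties and compare it with Castelnuovo-Mumford regularity. In section 4 we study direct images of adjoint bundles and give applications. Section 5 contains some comments and open problems.

\section{Schubert varieties and a vanishing theorem}

We work over $\CC$. Let $G$ be a simply connected semisimple group, let $B$ and $B^-$ be opposite Borel subgroups, and put $T=B\cap B^-$. Let $P\supset B$ be a proper parabolic subgroup, $X=G/P$ and $\cD=D^b(X)$. \emph{All tensor products are derived} unless we say otherwise, and $H^i(\cF)$ denotes hypercohomology on $X$. We write $H^{>0}(\cF)=0$ if $H^i(\cF)=0$ for all $i>0$. For $g\in G$, we denote by $g\cF$ the direct image of $\cF$ under $g$.

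\begin{notation}
The $T$-fixed points $p_w$ of $X$ are indexed by a finite set $W^P$, which carries the Bruhat order. We put $X_w=\overline{Bp_w}$ and $X^w=\overline{B^-p_w}$. The boundaries $\partial X_w$ and $\partial X^w$ are the complements of the open orbits, with their reduced structure. We set
\[
\cO_w=\cO_{X_w},\qquad \cO^w=\cO_{X^w},\qquad
\xi_w=\cI_{\partial X_w/X_w},\qquad \xi^w=\cI_{\partial X^w/X^w}.
\]
Translation by the longest element of the Weyl group exchanges the families $\{\cO_w\}$ and $\{\cO^w\}$, and likewise the families $\{\xi_w\}$ and $\{\xi^w\}$.
\end{notation}

We collect the known facts that we will use.

\begin{proposition}\label{facts}
(a) Schubert varieties have rational singularities, $R\Gamma(\cO_w)=\CC$, and the classes $[\cO_w]$ form a basis of $K_0(X)$. The scheme-theoretic intersection of two unions of Schubert varieties $X_w$ is reduced.

(b) If $\cE$ and $\cF$ are coherent sheaves, then $\Tor_i(\cE,g\cF)=0$ for $i>0$ and general $g\in G$.

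(c) The scheme $X_w\cap X^v$ is nonempty if and only if $v\le w$, and it is then integral. For every nef line bundle $N$ we have $H^{>0}(\cO_w\otimes\xi^v\otimes N)=0$.

(d) For every ample line bundle $L$ we have $H^{>0}(\xi_w\otimes\xi^v\otimes L)=0$.
\end{proposition}

\begin{proof}
For (a) see \cite[Chapters 2 and 3]{BK} and \cite{Br}, and for (b) see \cite{MS}. Since $BB^-$ is dense in $G$, (b) implies that a $B$-equivariant sheaf and a $B^-$-equivariant sheaf have no higher Tor. Thus $\cO_w\otimes\xi^v$ is the ideal sheaf of $X_w\cap\partial X^v$ in $X_w\cap X^v$, and $\xi_w\otimes\xi^v$ is the ideal sheaf of $(X_w\cap\partial X^v)\cup(\partial X_w\cap X^v)$ in $X_w\cap X^v$. In this form (c) is proved in \cite{BL}. In positive characteristic, $X$ has a Frobenius splitting compatible with all the $X_w$ and $X^v$, hence with their unions and intersections \cite[Theorem 2.3.1]{BK}. This gives (d), by \cite[Theorem 1.2.8]{BK} and semicontinuity.
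\end{proof}

If $v<w$, then $X_w\cap\partial X^v$ contains $p_w$, while $X_w\cap X^w=\{p_w\}$. So (c) gives the orthogonality relations
\begin{equation}\label{dual}
R\Gamma(\cO_w\otimes\xi^v)=\begin{cases}\CC&\mbox{if } v=w,\\ 0&\mbox{if } v\ne w.\end{cases}
\end{equation}
In particular, every $\cF\in\cD$ satisfies
\begin{equation}\label{expand}
[\cF]=\sum_v\chi(\cF\otimes\xi^v)\,[\cO_v]\quad\mbox{in } K_0(X).
\end{equation}

Fix a cocharacter $\lambda:\CC^*\to T$ whose weights on the unipotent radical of $B$ are positive. Let
\[
Z\subset X\times X\times\PP^1
\]
be the closure of $\{(x,\lambda(t)x,t): x\in X,\ t\in\CC^*\}$. It is integral, hence flat over $\PP^1$, and its fibre $Z_1$ is the diagonal. The following description of the special fibres is known (see \cite{BL}); we include a short proof.

\begin{lemma}\label{degen}
The sheaf $\cO_{Z_0}$ has a filtration with quotients $\cO_w\boxtimes\xi^w$, $w\in W^P$. The sheaf $\cO_{Z_\infty}$ has a filtration with quotients $\cO^w\boxtimes\xi_w$, $w\in W^P$.
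\end{lemma}

\begin{proof}
Exchanging $B$ and $B^-$, we see that it suffices to treat $Z_0$. Let $U$ be the reduced union of the $X_w\times X^w$. The point $p_w$ has a neighbourhood which is $T$-equivariantly isomorphic to a product of vector spaces $C_w\times C^w$, whose factors are the orbits $Bp_w$ and $B^-p_w$. The weights of $\lambda$ are positive on $C_w$ and negative on $C^w$. For $x_t=(a,\lambda(t)^{-1}b)$, the pair $(x_t,\lambda(t)x_t)$ tends to $((a,0),(0,b))$ as $t\to0$. Hence $U$ is a closed subscheme of $Z_0$.

Choose a total order $\prec$ refining the Bruhat order, and let $U'$ be the union of the $X_u\times X^u$ with $u\succ w$. It contains $X_w\times\partial X^w$ and it is contained in $X\times\bigcup_{u\succ w}X^u$. By Proposition \ref{facts} (a), applied to $B^-$, its scheme-theoretic intersection with $X_w\times X^w$ is $X_w\times\partial X^w$. We get exact sequences
\[
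0\to\cO_w\boxtimes\xi^w\to\cO_{U'\cup(X_w\times X^w)}\to\cO_{U'}\to0,
\]
so $\cO_U$ has a filtration of the required form. If $L$ is ample, then (\ref{expand}) and flatness give
\[
\chi(U,L^m\boxtimes L^m)=\sum_w\chi(\cO_w\otimes L^m)\chi(\xi^w\otimes L^m)
=\chi(L^{2m})=\chi(Z_0,L^m\boxtimes L^m).
\]
Therefore $U=Z_0$.
\end{proof}

\begin{definition}
We consider the following classes of objects of $\cD$:
\begin{align*}
\cU&=\{\cE: H^{>0}(\cE\otimes\cO_w)=0\mbox{ for all } w\},\\
\cV&=\{\cF: H^{>0}(\cF\otimes\xi^w)=0\mbox{ for all } w\}.
\end{align*}
\end{definition}

Both are closed under extensions, cones and direct summands. We have $\cO_X\in\cU$, and (\ref{dual}) shows that $\xi^w\in\cU$ and $\cO_w\in\cV$.

\begin{lemma}\label{invariant}
If $\cE\in\cU$, then $g\cE\in\cU$ for every $g\in G$.
\end{lemma}

\begin{proof}
The group $G$ is generated by the parabolic subgroups $Q\supset B$ with $Q/B\cong\PP^1$. So it suffices to prove that $H^{>0}(\cE\otimes g\cO_w)=0$ for $g$ in such a $Q$. This is clear if $QX_w=X_w$.

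Otherwise $QX_w$ is a Schubert variety $X_u$, and the action map $\tau:Q\times^BX_w\to X_u$ is birational. Both varieties have rational singularities, so $R\tau_*\cO=\cO_u$. The fibre of $\pi:Q\times^BX_w\to\PP^1$ over $gB$ is mapped isomorphically onto $gX_w$. Putting $\eta=R\tau_*\pi^*\cO_{\PP^1}(-1)$, we get for each $g\in Q$ a distinguished triangle
\[
\eta\to\cO_u\to g\cO_w\to\eta[1],
\]
in which the object $\eta$ does not depend on $g$. The triangle for $g=1$ shows that $H^i(\cE\otimes\eta)=0$ for $i>1$. The triangle for an arbitrary $g$ then shows that $H^{>0}(\cE\otimes g\cO_w)=0$.
\end{proof}

In particular $\xi_w\in\cU$, and $H^{>0}(\cE\otimes\cO^w)=0$ for all $\cE\in\cU$ and all $w$.

\begin{theorem}\label{key} {\bf (Vanishing theorem)}
If $\cE\in\cU$ and $\cF\in\cV$, then $H^{>0}(\cE\otimes\cF)=0$.
\end{theorem}

\begin{proof}
Let $p_1,p_2:Z\to X$ and $q:Z\to\PP^1$ be the projections. For any $\cE,\cG\in\cD$ put
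\[
C(\cE,\cG)=Rq_*(Lp_1^*\cE\otimes Lp_2^*\cG)\in D^b(\PP^1).
\]
Since $q$ is flat and proper, base change and Lemma \ref{degen} describe the derived fibres of this complex:
\begin{itemize}
\item[(i)] at $t\in\CC^*$, the fibre is $R\Gamma(\lambda(t)\cE\otimes\cG)$;
\item[(ii)] at $0$, it is an iterated extension of the $R\Gamma(\cE\otimes\cO_u)\otimes R\Gamma(\cG\otimes\xi^u)$;
\item[(iii)] at $\infty$, it is an iterated extension of the $R\Gamma(\cE\otimes\cO^u)\otimes R\Gamma(\cG\otimes\xi_u)$.
\end{itemize}

Assume first that $\lambda(t)\cE\cong\cE$ for all $t$. By (ii), the fibre of $C(\cE,\cF)$ at $0$ has no cohomology in positive degrees. By semicontinuity the same holds for a general fibre, and by (i) this fibre is $R\Gamma(\cE\otimes\cF)$. This proves the theorem in this case.

Now let $\cE\in\cU$ be arbitrary, and define
\[
\cE_m=Rp_{2*}\bigl(Lp_1^*\cE\otimes q^*\cO_{\PP^1}(m)\bigr)\in\cD.
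\]
For $s\in\CC^*$, the automorphism $(x,y,t)\mapsto(x,\lambda(s)y,st)$ of $Z$ preserves $p_1$ and the isomorphism class of $q^*\cO_{\PP^1}(m)$. Hence $\lambda(s)\cE_m\cong\cE_m$.

\vskip 2mm\noindent
{\bf Claim:} $\cE_m\in\cU$ for $m\gg0$.

\noindent{\bf Proof of the Claim:} The projection formula gives
\[
R\Gamma(\cE_m\otimes\cO_w)=R\Gamma\bigl(\PP^1,C(\cE,\cO_w)(m)\bigr).
\]
No fibre of $C(\cE,\cO_w)$ has cohomology in positive degrees. Indeed, at $t\in\CC^*$ this follows from (i) and Lemma \ref{invariant}. At $0$ and $\infty$ it follows from (ii), (iii) and the same lemma, since $\cE$, $\xi^u$ and $\xi_u$ all lie in $\cU$. By Nakayama's lemma, the cohomology sheaves of $C(\cE,\cO_w)$ vanish in positive degrees. Serre vanishing on $\PP^1$ now gives $H^{>0}(\cE_m\otimes\cO_w)=0$ for $m\gg0$. As $W^P$ is finite, the Claim follows.

\vskip 2mm
By the case already treated, $H^{>0}(\cE_m\otimes\cF)=0$ for $m\gg0$. The diagonal $Z_1$ is the zero scheme of a section of $q^*\cO_{\PP^1}(1)$, so there is a distinguished triangle
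\[
\cE_{m-1}\to\cE_m\to\cE\to\cE_{m-1}[1].
\]
The exact sequence $H^i(\cE_m\otimes\cF)\to H^i(\cE\otimes\cF)\to H^{i+1}(\cE_{m-1}\otimes\cF)$ finishes the proof.
\end{proof}

For a globally generated sheaf $\cF$, we denote by $M_\cF$ the kernel of the evaluation map $H^0(\cF)\otimes\cO_X\to\cF$.

\begin{corollary}\label{UV}
Let $L$ be an ample line bundle.

(a) The class $\cV$ is stable under $G$.

(b) If $\cE\in\cU$, then $\cE\otimes L\in\cV$.

(c) A sheaf $\cF\in\cV$ is globally generated, $H^{>0}(\cF)=0$, and $M_\cF\in\cU$.

(d) Given a sheaf $\cF\in\cV$ and ample line bundles $L_1,L_2,\dots$, there is an exact sequence
\[
\cdots\to V_2\otimes(L_1\otimes L_2)^{-1}\to V_1\otimes L_1^{-1}\to V_0\otimes\cO_X\to\cF\to0
\]
with finite-dimensional vector spaces $V_j$.
\end{corollary}

\begin{proof}
(a) By Lemma \ref{invariant}, $g^{-1}\xi^w\in\cU$. Apply Theorem \ref{key}.

(b) Proposition \ref{facts} (d) says that a translate of $\xi^v\otimes L$ lies in $\cV$. By (a) we have $\xi^v\otimes L\in\cV$, and Theorem \ref{key} gives $H^{>0}(\cE\otimes L\otimes\xi^v)=0$.

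(c) Since $\cO_X\in\cU$, we have $H^{>0}(\cF)=0$. Define $M\in\cD$ by the triangle $M\to H^0(\cF)\otimes\cO_X\to\cF\to M[1]$. As $R\Gamma(\cO_w)=\CC$, the complex $R\Gamma(M\otimes\cO_w)[1]$ is the cone of the restriction map $R\Gamma(\cF)\to R\Gamma(\cF\otimes\cO_w)$. Hence
\[
R\Gamma(M\otimes\cO_w)\cong R\Gamma(\cF\otimes\cI_{X_w}).
\]
Adding to $X_w$ one Schubert cell at a time and using Proposition \ref{facts} (a), we see that $\cI_{X_w}$ is filtered by the sheaves $\xi_u$ with $u\not\le w$. So $\cI_{X_w}\in\cU$, and Theorem \ref{key} shows that $M\in\cU$. Every point $x$ is a translate of a Schubert variety, so $H^1(M\otimes\cO_x)=0$ by Lemma \ref{invariant}. This means that the evaluation map is surjective at $x$. Thus $M=M_\cF$.

(d) By (b) and (c), $M_\cF\otimes L_1$ is again a sheaf in $\cV$, and we iterate.
\end{proof}

\section{Regularity on $G/P$: definition and properties}

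By Corollary \ref{UV}, the sheaves in $\cV$ behave much like $0$-regular sheaves on a projective space. However, this class is too large for our purpose.

\begin{example}
Let $X$ be the quadric $Q_4\subset\PP^5$, and let $X_w$ and $X^v$ be the Schubert divisors. They are hyperplane sections, and $\xi^v=\cO_{X^v}(-1)$. For general $g,h\in G$, the object $g\cO_w\otimes h\cO_w\otimes\xi^v$ is a line bundle of degree $-2$ on a conic, so its $H^1$ is not zero. Thus $\cV$ is not closed under tensor products.
\end{example}

The remedy is to impose the conditions defining $\cU$ and $\cV$ simultaneously.

\begin{definition}\label{def}
An object $\cF\in\cD$ is {\bf regular} if
\[
H^i(\cF\otimes\cO_w\otimes\xi^v)=0\quad\mbox{for all } i>0\mbox{ and all } v\le w.
\]
Let $L$ be an ample line bundle. We say that $\cF$ is {\bf $m$-regular with respect to $L$} if $\cF\otimes L^m$ is regular, and we denote by $\Reg_L(\cF)$ the infimum of such integers $m$.
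\end{definition}

For $v\not\le w$ the condition is empty, because $\cO_w\otimes\xi^v=0$. For a vector bundle $\cF$, the definition reads
\[
H^i\bigl(X_w\cap X^v,\ \cF\otimes\cI_{X_w\cap\partial X^v}\bigr)=0\quad\mbox{for } i>0.
\]
Regular objects are closed under extensions, cones and direct summands. Taking $X_w=X$, we see that they lie in $\cV$. By Proposition \ref{facts} (c), all nef line bundles are regular.

We can now prove the main theorem.

\begin{theorem}\label{tensor}
(a) An object $\cF\in\cD$ is regular if and only if $\cF\otimes\cE\in\cU$ for all $\cE\in\cU$.

(b) Regularity is invariant under $G$. In particular, it does not depend on the choice of the opposite Borel subgroups.

(c) If $\cF,\cG\in\cD$ are regular, then so is $\cF\otimes\cG$. Hence, for every ample $L$ and all $\cF,\cG\in\cD$,
\[
\Reg_L(\cF\otimes\cG)\le\Reg_L(\cF)+\Reg_L(\cG).
\]
\end{theorem}

\begin{proof}
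(a) If $\cF$ is regular, then $\cF\otimes\cO_w\in\cV$ for all $w$. For $\cE\in\cU$, Theorem \ref{key} gives $H^{>0}(\cE\otimes\cF\otimes\cO_w)=0$, that is, $\cF\otimes\cE\in\cU$. For the converse, take $\cE=\xi^v$.

(b) This follows from (a) and Lemma \ref{invariant}, since all pairs of opposite Borel subgroups are conjugate.

(c) If $\cE\in\cU$, then (a) gives first $\cG\otimes\cE\in\cU$ and then $\cF\otimes\cG\otimes\cE\in\cU$. So $\cF\otimes\cG$ is regular by (a).
\end{proof}

\begin{corollary}\label{underived}
(a) All Schur functors of a regular vector bundle are regular.

(b) Let $\cF$ and $\cG$ be regular sheaves such that, for all $i>0$, the support of $\Tor_i(\cF,\cG)$ has dimension at most $i+1$. Then their ordinary tensor product is regular.
\end{corollary}

\begin{proof}
Schur functors are direct summands of tensor powers, which gives (a). Under the hypothesis of (b), each $\Tor_i(\cF,\cG)[i+1]$ with $i>0$ is regular by Grothendieck vanishing. The sheaf $\Tor_0(\cF,\cG)$ is an iterated extension of these objects and of $\cF\otimes\cG$.
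\end{proof}

Next we prove the analogue of Mumford's theorem.

\begin{theorem}\label{mumford}
Let $\cF$ be a regular sheaf on $X$.

(a) For every nef line bundle $N$, the sheaf $\cF\otimes N$ is regular, is globally generated and has no higher cohomology.

(b) For every regular vector bundle $\cG$, the map $H^0(\cF)\otimes H^0(\cG)\to H^0(\cF\otimes\cG)$ is surjective.

(c) For every ample line bundle $L$, the sheaf $M_\cF\otimes L$ is regular.
\end{theorem}

\begin{proof}
(a) follows from Theorem \ref{tensor} (c) and Corollary \ref{UV} (c). Since $M_\cF\in\cU$ and $\cG\in\cV$, we have $H^1(M_\cF\otimes\cG)=0$, which gives (b).

To prove (c), fix $v$ and $w$ and put $\cG=\xi^v\otimes L$. We have to show that $H^{>0}(M_\cF\otimes\cO_w\otimes\cG)=0$. By Corollary \ref{UV}, the sheaf $\cG$ lies in $\cV$, and $M_\cG$ and $M_\cF$ lie in $\cU$. Let $i>0$. The sequence defining $M_\cF$ gives the exact sequence
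\begin{multline*}
H^i(\cF\otimes M_\cG\otimes\cO_w)\to H^{i+1}(M_\cF\otimes M_\cG\otimes\cO_w)\\
\to H^0(\cF)\otimes H^{i+1}(M_\cG\otimes\cO_w).
\end{multline*}
The last term is zero, and so is the first one, by Theorem \ref{tensor} (a). Hence the middle term is zero. The sequence defining $M_\cG$ gives the exact sequence
\begin{multline*}
H^0(\cG)\otimes H^i(M_\cF\otimes\cO_w)\to H^i(M_\cF\otimes\cO_w\otimes\cG)\\
\to H^{i+1}(M_\cF\otimes M_\cG\otimes\cO_w),
\end{multline*}
whose outer terms we now know to vanish.
\end{proof}

In particular, an $m$-regular sheaf is $k$-regular for all $k\ge m$.

Recall that a sheaf $\cF$ on $\PP^N$ is $m$-regular in the sense of Castelnuovo and Mumford if $H^i(\cF(m-i))=0$ for $i>0$, and that then $H^i(\cF(t))=0$ for $i>0$ and $t\ge m-i$ \cite[Lecture 14]{Mu}. We write $\Reg^{CM}(\cF)$ for the infimum of such $m$.

\begin{theorem}\label{compare}
Let $i:X\hookrightarrow\PP^N$ be an embedding and let $L=i^*\cO(1)$. For every coherent sheaf $\cF$ on $X$ we have
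\[
\Reg_L(\cF)\le\Reg^{CM}(i_*\cF)\le\Reg_L(\cF)+\Reg^{CM}(i_*\cO_X).
\]
Each of the two inequalities is an equality for some $\cF$ of finite regularity.
\end{theorem}

\begin{proof}
Suppose that $i_*\cF$ is $0$-regular in the classical sense. The sheaves $\cO_w$ and $\xi^v\otimes L$ lie in $\cV$. We apply Corollary \ref{UV} (d) to both, with all $L_j$ equal to $L$, and tensor the two resolutions. This represents $\cO_w\otimes\xi^v$ by a complex whose term in degree $-j$, $j\ge0$, is a sum of copies of $L^{-1-j}$. For $k>0$ and $j\ge0$ we have $H^{k+j}(\cF\otimes L^{-1-j})=0$. The hypercohomology spectral sequence, which converges because $X$ has finite cohomological dimension, shows that $\cF$ is regular. After twisting, this is the first inequality.

Suppose now that $\cF$ is regular, and put $r=\Reg^{CM}(i_*\cO_X)$. By Corollary \ref{UV} (d), $\cF$ has a resolution whose $j$-th term is a sum of copies of $L^{-j}$. Since $H^{k+j}(L^{r-k-j})=0$ for $k>0$ and $j\ge0$, we get $H^k(\cF\otimes L^{r-k})=0$ for $k>0$. This is the second inequality.

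We have $\Reg_L(\cO_X)=0$, because $L^{-1}$ is not globally generated. So $\cO_X$ attains the second bound. Let $C\cong\PP^1$ be a Schubert curve, let $a=L\cdot C$, and let $\cF$ be the line bundle of degree $a-1$ on $C$. Then $\Reg^{CM}(i_*\cF)=0$ and $\cF\otimes L^{-1}$ is not globally generated. So $\cF$ attains the first bound.
\end{proof}

\begin{corollary}
Let $\cF$ be a coherent sheaf on $X$.

(a) If $X=\PP^n$, then $\Reg_{\cO(1)}(\cF)=\Reg^{CM}(\cF)$.

(b) If $i:X\hookrightarrow\PP^{n+1}$ is a smooth quadric, then
\[
\Reg_{\cO(1)}(\cF)\le\Reg^{CM}(i_*\cF)\le\Reg_{\cO(1)}(\cF)+1.
\]
\end{corollary}

\begin{proof}
The classical regularity of $\cO_X$ is $0$ in the first case and $1$ in the second.
\end{proof}

\section{Regularity of direct images and applications}

In this section we produce a large supply of regular sheaves. As in Brion's proof of positivity in the $K$-theory of flag varieties \cite{Br}, we combine Kleiman's transversality theorem with a vanishing theorem on Bott-Samelson varieties. We begin with a reduction to $G/B$.

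\begin{lemma}\label{push}
Let $\pi:G/B\to X$ be the projection. If $\cF\in D^b(G/B)$ is regular, then so is $R\pi_*\cF$.
\end{lemma}

\begin{proof}
For a Schubert variety $S\subset G/B$ we have $R\pi_*\cO_S=\cO_{\pi(S)}$ \cite[Theorem 3.3.4]{BK}, so $\pi^*$ preserves the classes $\cU$. The preimage of a Schubert variety is a Schubert variety, so $R\pi_*$ preserves them too. Now use $R\pi_*\cF\otimes\cE=R\pi_*(\cF\otimes\pi^*\cE)$ and Theorem \ref{tensor} (a).
\end{proof}

\begin{definition}
An {\bf adjoint sheaf} on $X$ is a sheaf of the form $R^jf_*N\otimes\omega_X^{-1}$. Here $f:Y\to X$ is a morphism from a smooth projective, possibly disconnected, variety, and $N$ is a line bundle numerically equivalent to $K_Y+\Delta$, for a $\QQ$-divisor $\Delta$ with simple normal crossing support and coefficients in $[0,1)$.
\end{definition}

We will use Koll\'ar's vanishing theorem in the following form \cite[Theorem 10.19]{Ko}. Let $h:W\to S$ be a morphism of projective varieties, with $W$ smooth. Let $N'\equiv K_W+\Delta'+h^*A$ be a line bundle, with $\Delta'$ as above and $A$ an ample $\QQ$-divisor. Then $H^i(S,R^jh_*N')=0$ for all $i>0$ and all $j$.

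\begin{theorem}\label{kollar}
Every adjoint sheaf on $X$ is regular.
\end{theorem}

\begin{proof}
By flat base change, the pull-back of an adjoint sheaf to $G/B$ is adjoint. Since $R\pi_*\pi^*$ is the identity, Lemma \ref{push} allows us to assume that $X=G/B$.

Let $L_\rho$ be the ample line bundle with $\omega_X=L_\rho^{-2}$. A Bott-Samelson resolution $\tau:S\to X_w$ has a reduced simple normal crossing boundary $\partial S$, which is the support of an effective ample divisor $A$. Moreover (see \cite[Chapters 2 and 3]{BK}),
\begin{equation}\label{BS}
\omega_S(\partial S)=\tau^*L_\rho^{-1},\qquad R\tau_*\cO_S=\cO_w,\qquad R\tau_*\omega_S=\xi_w\otimes L_\rho^{-1}.
\end{equation}
The same holds for the opposite Schubert varieties. Let $\cF=R^jf_*N\otimes\omega_X^{-1}$ be an adjoint sheaf.

\vskip 2mm\noindent
{\bf Claim:} $\cF\otimes L_\rho^{-1}\in\cU$.

\noindent{\bf Proof of the Claim:} By Lemma \ref{invariant}, we may test $\cF\otimes L_\rho^{-1}$ on the varieties $gX_w$ for a general $g\in G$. Put $\sigma=g\circ\tau:S\to X$, and let $h:W=Y\times_XS\to S$ be the projection. By Kleiman's theorem, $f$ and $\sigma$ are transverse, and so are their restrictions to the strata of $\Delta$ and $\partial S$. Hence $W$ is smooth, $\omega_W$ is the product of the pull-backs of $\omega_Y$ and $\omega_{S/X}$, and $\Delta|_W+h^*\partial S$ has simple normal crossing support, the two summands having no common component.

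The map $G\times S\to X$, $(g,s)\mapsto g\tau(s)$, is flat. So generic flatness over $G$ shows that none of the sheaves $R^kf_*N$ has higher derived pull-backs under $\sigma$. By base change, $L\sigma^*R^jf_*N=R^jh_*(N|_W)$. Using (\ref{BS}), we get
\[
H^i(\cF\otimes L_\rho^{-1}\otimes g\cO_w)=H^i(S,R^jh_*N'),\qquad N'=N|_W\otimes h^*\omega_{S/X}(\partial S).
\]
For a small rational number $\varepsilon>0$ we have
\[
N'\equiv K_W+\bigl(\Delta|_W+h^*(\partial S-\varepsilon A)\bigr)+h^*(\varepsilon A),
\]
and the coefficients of the divisor in brackets lie in $[0,1)$. Koll\'ar's theorem proves the Claim.

\vskip 2mm
Now fix $v$ and let $g$ be general. Let $S'\to gX^v$ be a Bott-Samelson resolution, and let $f':Y'=Y\times_XS'\to X$ be the projection. As before, $Y'$ is smooth, $\Delta|_{Y'}$ has simple normal crossing support, and the line bundle $N''=N|_{Y'}\otimes\omega_{S'/X}|_{Y'}$ is numerically equivalent to $K_{Y'}+\Delta|_{Y'}$. Base change and (\ref{BS}) give
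\[
Rf'_*N''=Rf_*N\otimes g\xi^v\otimes L_\rho.
\]
Taking cohomology sheaves and using Proposition \ref{facts} (b), we find that
\[
\cF\otimes g\xi^v\otimes L_\rho=R^jf'_*N''\otimes\omega_X^{-1}
\]
is an adjoint sheaf. The Claim, applied to it, gives $\cF\otimes g\xi^v\in\cU$. By Lemma \ref{invariant}, $g^{-1}\cF\otimes\xi^v\in\cU$ for all $v$, which means that $g^{-1}\cF$ is regular. By Theorem \ref{tensor} (b), so is $\cF$.
\end{proof}

As a first consequence, on complete flag varieties it is enough to test regularity on the Schubert varieties.

\begin{corollary}
An object $\cF\in D^b(G/B)$ is regular if and only if $H^{>0}(\cF\otimes L_\rho^{-1}\otimes\cO_w)=0$ for all $w$.
\end{corollary}

\begin{proof}
By (\ref{BS}), $L_\rho^{-1}=\xi^v$ when $X^v=G/B$, so the condition is necessary. Conversely, suppose that $\cF\otimes L_\rho^{-1}\in\cU$. By (\ref{BS}), each $\xi^v\otimes L_\rho$ is an adjoint sheaf, hence regular. Theorem \ref{tensor} (a) gives $\cF\otimes\xi^v\in\cU$ for all $v$.
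\end{proof}

Part (a) of the next result is an analogue of the bound of Bertram, Ein and Lazarsfeld \cite{BEL}. In part (b) no transversality is assumed, so the intersection may be singular or non-reduced.

\begin{corollary}
(a) Let $V\subset X$ be a smooth subvariety of codimension $e>0$, and let $L$ be a line bundle such that $\cI_V\otimes L$ is globally generated. Then $\cI_V^a\otimes L^{e+a-1}$ is regular for all $a\ge1$.

(b) Let $V_1,\dots,V_k\subset X$ be subvarieties with rational singularities, whose scheme-theoretic intersection $V$ has codimension $\sum\operatorname{codim}V_i$. Then $\omega_V\otimes\omega_X^{-1}$ is regular. In particular, it is globally generated and has no higher cohomology.
\end{corollary}

\begin{proof}
(a) Let $f:Y\to X$ be the blow-up of $V$, with exceptional divisor $E$. The divisor $D=(e+a-1)(f^*L-E)$ is base point free, so it is numerically equivalent to one half of a smooth divisor. Hence
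\[
f_*\cO_Y(K_Y+D)\otimes\omega_X^{-1}=\cI_V^a\otimes L^{e+a-1}
\]
is an adjoint sheaf.

(b) Resolving the singularities of $V_i$, we see that $\omega_{V_i}\otimes\omega_X^{-1}$ is an adjoint sheaf. The $V_i$ are Cohen-Macaulay and meet properly, so $\cO_V=\bigotimes\cO_{V_i}$. Taking derived duals, we obtain $\omega_V\otimes\omega_X^{-1}=\bigotimes(\omega_{V_i}\otimes\omega_X^{-1})$. Theorems \ref{kollar} and \ref{tensor} conclude the proof.
\end{proof}

We turn to syzygies. For a sheaf $\cF$ and a very ample line bundle $A$, let $K_{i,q}(\cF;A)$ be the homology at the middle term of the Koszul complex
\begin{multline*}
\wedge^{i+1}H^0(A)\otimes H^0(\cF\otimes A^{q-1})\to\wedge^iH^0(A)\otimes H^0(\cF\otimes A^q)\\
\to\wedge^{i-1}H^0(A)\otimes H^0(\cF\otimes A^{q+1}).
\end{multline*}
When $\cF=\cO_X$ and $A$ is a $p$-th power, the following result is due to Manivel \cite{Ma} in type $A$, and in all types it follows from the theorem of Bruns, Conca and R\"omer on Veronese subrings of Koszul algebras \cite{BCR}.

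\begin{proposition}
Let $L_1,\dots,L_p$ be ample line bundles on $X$, with $p\ge1$, and put $A=L_1\otimes\dots\otimes L_p$. If $\cF$ is a regular sheaf, then $K_{i,q}(\cF;A)=0$ for $i\le p$ and $q\ge2$. In particular, $A$ has property $N_p$.
\end{proposition}

\begin{proof}
The exterior powers of the sequence defining $M_A$ show that $K_{i,q}(\cF;A)$ is a subspace of $H^1(\wedge^{i+1}M_A\otimes\cF\otimes A^{q-1})$. The sheaf appearing here is a direct summand of
\[
M_A\otimes(M_A\otimes L_1)\otimes\dots\otimes(M_A\otimes L_i)\otimes N\otimes\cF,
\]
where $N=L_{i+1}\otimes\dots\otimes L_p\otimes A^{q-2}$ is nef. The first factor lies in $\cU$ by Corollary \ref{UV} (c), and the others are regular by Theorem \ref{mumford}. By Theorem \ref{tensor} (a) the product lies in $\cU$, so it has no higher cohomology.
\end{proof}

Finally, the positivity of the Chevalley formula in $K$-theory, due to Pittie and Ram \cite{PR} and to Mathieu \cite{Mat}, extends from nef line bundles to all regular sheaves.

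\begin{proposition}
If $\cF$ is a regular sheaf, then for every $w$ the product $[\cF]\cdot[\cO_w]$ is a linear combination of the classes $[\cO_v]$ with nonnegative coefficients.
\end{proposition}

\begin{proof}
By (\ref{expand}), the coefficient of $[\cO_v]$ is $\chi(g\cF\otimes\cO_w\otimes\xi^v)$, for any $g\in G$. For general $g$ this tensor product is a sheaf, by Proposition \ref{facts} (b). It has no higher cohomology, by Theorem \ref{tensor} (b).
\end{proof}

\section{Final comments}

One property of the classical theory has no counterpart here: the restriction of a regular sheaf to a general hyperplane section need not be regular. This cannot be avoided. In any theory in which $\cO_X$ is regular, regular sheaves have no higher cohomology, and regularity passes to general hyperplane sections, the curve sections of $X$ must be rational. This already fails for the Grassmannian $Gr(2,5)$. In our proofs, Theorem \ref{key} replaces induction on hyperplane sections.

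Theorem \ref{kollar} relies on Koll\'ar's theorem. Theorems \ref{key}, \ref{tensor}, \ref{mumford} and \ref{compare}, on the other hand, use only the group action and Proposition \ref{facts}. This suggests the following question.

\begin{problem}
Which smooth projective varieties carry a notion of regularity, given by finitely many vanishing conditions, for which $\cO_X$ is regular, every sheaf becomes regular after a sufficiently ample twist, and Theorems \ref{tensor} (c) and \ref{mumford} hold? Is this so for every variety with a geometric collection?
\end{problem}

The Fano threefolds $V_5$ and $V_{22}$ are the first cases that our method does not reach. On homogeneous varieties, one would like to have estimates which use the whole cohomology class of a subvariety, and not only its degree in one embedding.

\begin{problem}
Find sharp bounds for the regularity of the ideal sheaf of a smooth subvariety $V\subset G/P$ in terms of the coefficients of $[V]$ in the Schubert basis.
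\end{problem}

\begin{thebibliography}{GKMS}

\bibitem[AM]{AM} E. Arrondo, F. Malaspina, {\em Cohomological characterization of vector bundles on Grassmannians of lines}, J. Algebra {\bf 323} (2010).

\bibitem[AE]{AE} L. Avramov, D. Eisenbud, {\em Regularity of modules over a Koszul algebra}, J. Algebra {\bf 153} (1992).

\bibitem[BM]{BM} E. Ballico, F. Malaspina, {\em Qregularity and an extension of the Evans-Griffiths criterion to vector bundles on quadrics}, J. Pure Appl. Algebra {\bf 213} (2009).

\bibitem[BEL]{BEL} A. Bertram, L. Ein, R. Lazarsfeld, {\em Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. {\bf 4} (1991).

\bibitem[Be]{Be} R. Bezrukavnikov, {\em Koszul property and Frobenius splitting of Schubert varieties}, arXiv:alg-geom/9502021.

\bibitem[Br]{Br} M. Brion, {\em Positivity in the Grothendieck group of complex flag varieties}, J. Algebra {\bf 258} (2002).

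\bibitem[BK]{BK} M. Brion, S. Kumar, {\em Frobenius splitting methods in geometry and representation theory}, Progr. Math. {\bf 231}, Birkh\"auser, 2005.

\bibitem[BL]{BL} M. Brion, V. Lakshmibai, {\em A geometric approach to standard monomial theory}, Represent. Theory {\bf 7} (2003).

\bibitem[BCR]{BCR} W. Bruns, A. Conca, T. R\"omer, {\em Koszul homology and syzygies of Veronese subalgebras}, Math. Ann. {\bf 351} (2011).

\bibitem[Ch]{Ch} J. Chipalkatti, {\em A generalization of Castelnuovo regularity to Grassmann varieties}, Manuscripta Math. {\bf 102} (2000).

\bibitem[CM1]{CM1} L. Costa, R.M. Mir\'o-Roig, {\em Geometric collections and Castelnuovo-Mumford regularity}, arXiv:math/0609561.

\bibitem[CM2]{CM2} L. Costa, R.M. Mir\'o-Roig, {\em $m$-blocks collections and Castelnuovo-Mumford regularity in multiprojective spaces}, arXiv:math/0609560.

\bibitem[GKMS]{GKMS} S. Galkin, L. Katzarkov, A. Mellit, E. Shinder, {\em Minifolds and phantoms}, arXiv:1305.4549.

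\bibitem[IM]{IM} S.P. Inamdar, V.B. Mehta, {\em Frobenius splitting of Schubert varieties and linear syzygies}, Amer. J. Math. {\bf 116} (1994).

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem[La]{La} R. Lazarsfeld, {\em Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Ma]{Ma} L. Manivel, {\em On the syzygies of flag manifolds}, Proc. Amer. Math. Soc. {\bf 124} (1996).

\bibitem[Mat]{Mat} O. Mathieu, {\em Positivity of some intersections in $K_0(G/B)$}, J. Pure Appl. Algebra {\bf 152} (2000).

\bibitem[MS]{MS} E. Miller, D. Speyer, {\em A Kleiman-Bertini theorem for sheaf tensor products}, J. Algebraic Geom. {\bf 17} (2008).

\bibitem[Mu]{Mu} D. Mumford, {\em Lectures on curves on an algebraic surface}, Princeton University Press, 1966.

\bibitem[PR]{PR} H. Pittie, A. Ram, {\em A Pieri-Chevalley formula in the $K$-theory of a $G/B$-bundle}, Electron. Res. Announc. Amer. Math. Soc. {\bf 5} (1999).

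\bibitem[SK]{SK} A. Samokhin, W. van der Kallen, {\em Highest weight category structures on $\operatorname{rep}(B)$ and full exceptional collections on generalized flag varieties over $\mathbb Z$}, arXiv:2407.13653.

\bibitem[To]{To} B. Totaro, {\em Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. {\bf 15} (2013).

\bibitem[vdK]{vdK} W. van der Kallen, {\em Longest weight vectors and excellent filtrations}, Math. Z. {\bf 201} (1989).

\end{thebibliography}

\end{document}
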